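\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wcL}{\widetilde{\mathcal{L}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\weta}{\widetilde{\eta}}
\newcommand{\wg}{\widetilde{g}}
\newcommand{\NU}{\mathrm{NU}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\0}{\mathbf{0}}

\begin{document}
\title{A short proof of duality in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

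\begin{abstract}
The semi-infinite geodesics of the directed landscape in a fixed direction form a tree, and the paths avoiding this tree form another. Bhatia \cite{Bha23} proved that the second tree is the geodesic tree of a coupled landscape. He deduced that the points with two semi-infinite geodesics in the given direction form a set of Hausdorff dimension $4/3$, and that those with three form a countably infinite set. We give a short proof of these results. A single inequality, indexed by rational points, is carried from the lattice to the limit, and a deterministic argument turns it into the full duality. No construction of interfaces is needed, and no convergence of interfaces, trees or Busemann functions. The absence of geodesic bubbles, on which the argument rests, is derived from shear invariance.
\end{abstract}
\maketitle

\section{Introduction}

A family of coalescing paths in the plane usually comes with a dual family, which runs in the opposite direction through its gaps. In some models the two families have the same law up to a reflection. This is so for coalescing Brownian motions \cite{Arr79,TW98}, and for the semi-infinite geodesics of exponential last passage percolation (LPP), whose dual paths are competition interfaces \cite{BCS06,FMP09,Pim16}.

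The scaling limit of exponential LPP \cite{DV21} is the directed landscape \cite{DOV18}. It is a random continuous function $\cL$ on $\RR^4_\uparrow=\{(x,s;y,t):s<t\}$ with
\[
\cL(x,s;y,t)=\max_{z\in\RR}\{\cL(x,s;z,r)+\cL(z,r;y,t)\}\qquad\text{for } s<r<t.
\]
A \emph{path} is a continuous real function $\eta$ on a closed interval of times. We identify it with its graph, drawn with time running upwards, and write $\bar\eta(r)=(\eta(r),r)$. It is a \emph{geodesic} if
\[
\cL(\bar\eta(s);\bar\eta(t))=\cL(\bar\eta(s);\bar\eta(r))+\cL(\bar\eta(r);\bar\eta(t))
\]
for all $s<r<t$ in its domain.

In the landscape, a single interface has the law of a single semi-infinite geodesic \cite{RV21,GZ22}. The duality between the entire trees was obtained in \cite{Bha23}, where it was used to answer a question from \cite{BSS22}. As far as we know, no other proof of it has appeared. That proof has three main components.
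\begin{enumerate}
\item Geodesic bubbles are excluded, using the dimension of the set of atypical stars on a geodesic \cite{Bha22}.
\item Interfaces are constructed from Busemann functions, using the theory of competition functions in \cite{RV21}.
\item The lattice Busemann functions, semi-infinite geodesics, interfaces and trees are each shown to converge, the trees by way of a bound on the number of geodesic highways. The lattice duality of \cite{Pim16} is then followed through these limits.
\end{enumerate}
Here (1) is replaced by an application of Fubini's theorem, and (2) disappears. All that remains of (3) is the convergence of one lattice path at one time. The reason is that the duality is already contained in the inequalities
\begin{equation}\label{eq:key}
\bigl(\Gamma_{(y,t)}(s)-x\bigr)\bigl(y-\wG_{(x,s)}(t)\bigr)\ge 0\qquad\text{for all rational }(x,s;y,t)\in\RR^4_\uparrow ,
\end{equation}
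where $\Gamma$ denotes the downward semi-infinite geodesics of one landscape and $\wG$ the upward ones of another. These are closed conditions on countably many real variables, so they survive any weak limit.

The lattice symmetry behind \eqref{eq:key} is proved below by writing down a density, so the theory of semi-infinite geodesics in LPP is not needed either. The results we quote are Propositions \ref{p:basic}--\ref{p:occ} and \ref{p:DV}. All of them predate \cite{Bha23} and are also inputs there. No result of \cite{Bha23} is assumed.

Several ideas are borrowed. From \cite{Bha23} come the plan of taking a subsequential limit of a lattice duality, the device of placing a rational point inside a bubble, and the deduction of the fractal statements in Section \ref{s:fractal}. Lemma \ref{l:rays} also has counterparts there. Lemma \ref{l:burke} is the Burke property and time reversal of \cite{BCS06}, and the path-crossing bound in Lemma \ref{l:conv} is a standard tool for stationary LPP. Describing a dual family by an order relation such as \eqref{eq:key} is familiar from the Brownian web \cite{TW98}. Finally, Lemma \ref{l:shear} is a variant of Pimentel's argument \cite{Pim14} that a stationary process minus a parabola has a unique maximizer.

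\section{Main results}

The three theorems below are Theorems 1, 3 and 5 of \cite{Bha23}. That paper also proves that interface portraits are one-ended simultaneously in all non-exceptional directions. This separate result plays no part in the duality, and we do not revisit it.

\subsection{Interior segments of geodesics are unique}

\begin{theorem}\label{t:bubble}
Almost surely, for every geodesic $\eta\colon[s,t]\to\RR$ and all $s<a<b<t$, the segment $\eta|_{[a,b]}$ is the only geodesic between its endpoints.
\end{theorem}

This was also proved independently by Dauvergne \cite[Lemma 3.3]{Dau23}. Section \ref{s:dual} depends only on the statement, so the simplifications made there apply whichever proof one prefers.

\subsection{Interfaces are the geodesics of a second landscape}

Fix $\theta\in\RR$. A \emph{downward $\theta$-ray} from $(y,t)$ is a geodesic $\eta\colon(-\infty,t]\to\RR$ with $\eta(t)=y$ and $\eta(r)/r\to\theta$ as $r\to-\infty$. Upward $\theta$-rays are defined in the same way on $[t,\infty)$. The \emph{interior} of a path is its graph without its endpoints. The \emph{geodesic tree} $\cT^\theta_\downarrow(\cL)$ is the union of the interiors of all downward $\theta$-rays.

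An \emph{upward $\theta$-interface} is any path $\pi\colon[s,\infty)\to\RR$ whose interior misses $\cT^\theta_\downarrow(\cL)$. The \emph{interface portrait} $\cI^\theta_\uparrow(\cL)$ is the union of the interiors of these paths. Exchanging up and down defines $\cT^\theta_\uparrow$ and $\cI^\theta_\downarrow$.

\begin{theorem}\label{t:dual}
For each fixed $\theta\in\RR$, two directed landscapes $\cL,\wcL$ can be coupled so that the following holds almost surely. The upward $\theta$-interfaces of $\cL$ are exactly the upward $\theta$-rays of $\wcL$, and the downward $\theta$-interfaces of $\wcL$ are exactly the downward $\theta$-rays of $\cL$. In particular,
\[
\cI^\theta_\uparrow(\cL)=\cT^\theta_\uparrow(\wcL)\qquad\text{and}\qquad \cT^\theta_\downarrow(\cL)=\cI^\theta_\downarrow(\wcL).
\]
\end{theorem}

\subsection{Points with two or three semi-infinite geodesics}

Let $\NU^\theta_0(\cL)$ be the set of points with at least two downward $\theta$-rays. Call $(y,t)$ a \emph{trifurcation point} of a family of upward paths if it is interior to two of them which differ throughout some interval $(t-\varepsilon,t)$. We write $\Tri(\cT^\theta_\uparrow)$ and $\Tri(\cI^\theta_\uparrow)$ for the sets of trifurcation points of the upward $\theta$-rays and $\theta$-interfaces.

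\begin{theorem}\label{t:fractal}
For each fixed $\theta\in\RR$, the following hold almost surely in the coupling of Theorem \ref{t:dual}.
\begin{enumerate}
\item[(a)] $\NU_0^\theta(\cL)=\cI^\theta_\uparrow(\cL)=\cT^\theta_\uparrow(\wcL)$, and this set has Hausdorff dimension $4/3$.
\item[(b)] The points with three distinct downward $\theta$-rays in $\cL$ form the set $\Tri(\cI^\theta_\uparrow(\cL))=\Tri(\cT^\theta_\uparrow(\wcL))$, which is countably infinite.
\end{enumerate}
\end{theorem}

\noindent\textbf{Notational comments.} We omit $\theta$ when it is zero, and $\0$ denotes the origin. Replacing a segment of a geodesic by another geodesic with the same endpoints again gives a geodesic. We call this operation \emph{splicing}.

\section{The structure of finite and semi-infinite geodesics}

\subsection{Inputs from the literature}

\begin{proposition}[{\cite[Sections 10, 12 and 13]{DOV18}}]\label{p:basic}
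The restrictions of $\cL$ to time intervals with disjoint interiors are independent. The law of $\cL$ is invariant under translations, under the half-turn, which replaces it by $\cL(-y,-t;-x,-s)$, and under the shears, which replace it by
\[
\cL(x+\theta s,s;y+\theta t,t)+2\theta(y-x)+\theta^2(t-s).
\]
The variable $\cL(x,s;y,t)+(y-x)^2/(t-s)$ has the law of $(t-s)^{1/3}\cL(0,0;0,1)$. Almost surely, every $u\in\RR^4_\uparrow$ has a geodesic. For rational $u$, this geodesic $\gamma_u$ is unique and is H\"older continuous of every order below $2/3$.
\end{proposition}

\begin{proposition}[{\cite[Lemmas 3.1 and 3.3]{DSV22}}]\label{p:overlap}
Almost surely, the following holds whenever $u_k\to u=(x,s;y,t)\in\RR^4_\uparrow$ and $\gamma_k$ is a geodesic for $u_k$. Along a subsequence, the graphs of the $\gamma_k$ converge in the Hausdorff metric to a geodesic for $u$. If $u$ has only one geodesic $\gamma$, then on any compact subinterval of $(s,t)$ we have $\gamma_k=\gamma$ for all large $k$.
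\end{proposition}

\begin{proposition}[{\cite{RV21}; see also \cite[Theorem 2.5]{BSS22}}]\label{p:rays}
Fix $\theta\in\RR$. Almost surely, every point has a downward $\theta$-ray, every rational point has only one, and any two downward $\theta$-rays agree at all sufficiently negative times.
\end{proposition}

The next estimate is used only for the lower bound on the dimension.

\begin{proposition}[{\cite[Lemma 2.7]{GZ22}}]\label{p:occ}
Let $\eta$ be the upward ray from $\0$. There are $C,c>0$ such that, for all closed intervals $I\subseteq\RR$ and $J\subseteq[0,\infty)$ and all $M>0$,
\[
\PP\bigl(\leb\{t\in J:\eta(t)\in I\}>M\,\leb(I)\,\leb(J)^{1/3}\bigr)\le Ce^{-cM}.
\]
\end{proposition}

The term added in a shear telescopes along any path. Hence the map $(x,s)\mapsto(x+\theta s,s)$ carries the $0$-rays and $0$-interfaces of the sheared landscape to the $\theta$-rays and $\theta$-interfaces of the original one. This map preserves Hausdorff dimension. It therefore suffices to prove Theorems \ref{t:dual} and \ref{t:fractal} for $\theta=0$.

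\subsection{Theorem \ref{t:bubble}: proof and consequences for rays}

We first treat geodesics whose endpoints are chosen without looking at the strip containing the bubble.

\begin{lemma}\label{l:shear}
Fix $a<m<b$. Let $p$ be a random point below time $a$, determined by the landscape up to time $a$. Let $q$ be a random point above time $b$, determined by the landscape from time $b$ on. Almost surely, any two geodesics from $p$ to $q$ that agree at times $a$ and $b$ also agree at time $m$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
\Phi(x,w,y)&=\cL(p;x,a)+\cL(x,a;w,m)+\cL(w,m;y,b)+\cL(y,b;q),\\
\kappa(x,w,y)&=\frac{2(w-x)}{m-a}+\frac{2(w-y)}{b-m}.
\end{align*}
Call a continuous function on $\RR^3$ \emph{bad} if it has two global maximizers with different values of $\kappa$. The bad functions form an $F_\sigma$ set. The positions of any geodesic from $p$ to $q$ at times $a,m,b$ maximize $\Phi$, so it is enough to show that $\Phi$ is almost surely not bad.

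By translation and shear invariance, for fixed $s<t$ the process $\cL(x,s;y,t)+(y-x)^2/(t-s)$ is stationary in $x$ and in $y$ separately. The two middle terms of $\Phi$ are independent of each other and of the outer terms. So for each $\lambda\in\RR$, as processes on $\RR^3$,
\[
\Phi(x,w+\lambda,y)\stackrel{d}{=}\Phi(x,w,y)-\lambda\kappa(x,w,y)-\frac{\lambda^2}{m-a}-\frac{\lambda^2}{b-m}.
\]
Badness is unaffected by adding a constant and, as $\kappa$ is linear, by translating the argument. Thus $\PP(\Phi-\lambda\kappa\text{ is bad})$ does not depend on $\lambda$.

If $z$ maximizes $\Phi-\lambda\kappa$ and $z'$ maximizes $\Phi-\lambda'\kappa$, then adding the two defining inequalities gives $(\lambda'-\lambda)(\kappa(z)-\kappa(z'))\ge0$. For each $\lambda$ with $\Phi-\lambda\kappa$ bad, take the open interval between two distinct values of $\kappa$ at maximizers. These intervals are disjoint, so there are at most countably many such $\lambda$. By Fubini's theorem, the probability above is zero.
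\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bubble}]
By enlarging $[a,b]$ and splicing, we may assume that $a$ and $b$ are rational. Let $P_a$ consist of the points $\bar\gamma_u(r)$, where $u$ and $r$ are rational and $\gamma_u$ ends before time $a$. This is a countable family of random points determined by the landscape up to time $a$, and it includes all rational points below time $a$. Define $Q_b$ in the same way, using the $\gamma_u$ that start after time $b$. Almost surely, the conclusion of Lemma \ref{l:shear} holds for all rational $a<m<b$, all $p\in P_a$ and all $q\in Q_b$.

We claim that some geodesic starts at a point of $P_a$ and ends with $\eta|_{[a,t]}$. Fix $a'\in(s,a)$. Suppose first that $\eta|_{[s,a']}$ is the only geodesic between its endpoints. Approximating these by rational points and applying Proposition \ref{p:overlap}, we see that $\eta$ itself passes through a point of $P_a$.

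Otherwise, splicing gives a geodesic $\eta'\ne\eta$ on $[s,t]$ that equals $\eta$ on $[a',t]$. Choose a rational point $p$ strictly between $\eta$ and $\eta'$, and a geodesic from $p$ to $\bar\eta(t)$. The gap between $\eta$ and $\eta'$ has closed by time $a'$, so this geodesic meets one of them by then. Splice it so that it follows that path from the meeting onwards. This proves the claim.

Now apply the time reversal of the claim to the geodesic just obtained. This gives a geodesic $\gamma$ from some $p\in P_a$ to some $q\in Q_b$ that contains $\eta|_{[a,b]}$. Any geodesic from $\bar\eta(a)$ to $\bar\eta(b)$ can be spliced into $\gamma$. By Lemma \ref{l:shear} it agrees with $\eta$ at every rational $m\in(a,b)$, and hence on all of $[a,b]$.
\end{proof}

The next lemma collects the properties of rays that drive the duality. By the half-turn symmetry, it holds for upward rays as well.

\begin{lemma}\label{l:rays}
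Almost surely, downward rays have the following properties.
\begin{enumerate}
\item[(i)] An interior point of a ray has only one ray. In particular, two rays that meet at an interior point agree at all earlier times, so rays do not cross.
\item[(ii)] Let $\eta_k$ be rays from points $p_k\to p$, and suppose that $(\eta_k(s))_k$ is bounded for some time $s$ in all their domains. Then a subsequence converges to a ray from $p$.
\item[(iii)] Let $(y,t)$ be an interior point of a ray $\eta$, and let $s<t$. For all $y'$ close enough to $y$, every ray from $(y',t)$ agrees with $\eta$ on $(-\infty,s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A ray from an interior point of $\eta$ eventually joins $\eta$, by Proposition \ref{p:rays}. By Theorem \ref{t:bubble}, it cannot differ from $\eta$ in between.

(ii) By (i), on $(-\infty,s]$ all the $\eta_k$ lie between two fixed rays. Proposition \ref{p:overlap} and a diagonal argument give a subsequential limit that is a geodesic from $p$. It lies between the same two rays, so its direction is $0$.

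(iii) Suppose that rays $\eta_k$ from $(y_k,t)\to(y,t)$ violate the claim. By (ii) and (i), a subsequence converges to $\eta|_{(-\infty,t]}$. By Theorem \ref{t:bubble}, $\eta|_{[s-1,t]}$ is the only geodesic between its endpoints, so Proposition \ref{p:overlap} gives $\eta_k(s)=\eta(s)$ for some $k$. Then $\eta_k=\eta$ on $(-\infty,s]$ by (i), a contradiction.
\end{proof}

\section{The continuum duality and its applications}\label{s:dual}

\subsection{The lattice model and its limit}

Let $\Lambda=\{(i,k)\in\ZZ^2:i+k\text{ even}\}$, with upward steps $e_\pm=(\pm1,1)$. A \emph{box} is a set $\{v+ie_++je_-:0\le i\le I,\ 0\le j\le J\}$ with $v\in\Lambda$ and $I,J\geq1$. It is a \emph{cell} if $I=J=1$. Given a function $G$ and a box $Q$, we write $N_Q,S_Q,W_Q,E_Q$ for the values of $G$ at the top, bottom, left and right corners of $Q$.

\begin{lemma}\label{l:burke}
There is a random function $G\colon\Lambda\to\RR$ with $G(\0)=0$ such that:
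\begin{enumerate}
\item[(a)] the weights $X_v=G(v)-\max\{G(v-e_+),G(v-e_-)\}$ are i.i.d.\ exponential with mean $1$;
\item[(b)] the upward increments of $G$ along the two lower sides of any box are i.i.d.\ exponential with mean $2$;
\item[(c)] the function $v\mapsto-G(-v)$ has the same law as $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a box $Q$, define $G$ up to an additive constant by choosing the increments in (b), and the weights in (a) at the tops of the cells, all independently. Call the resulting law $\mu_Q$. The change of variables to $G$ is triangular with unit Jacobian, and its image is the cone of functions that increase along every upward step. On this cone, $\mu_Q$ has density proportional to $e^{-H/2}$, where
\[
H=2\sum_{c}\bigl(N_c-\max\{W_c,E_c\}\bigr)+W_Q+E_Q-2S_Q
\]
and $c$ runs over the cells of $Q$. Now $2\max\{W,E\}=W+E+|W-E|$, and $\sum_c(N_c+S_c-W_c-E_c)$ telescopes to $N_Q+S_Q-W_Q-E_Q$. Therefore
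\[
H=\sum_c\bigl(N_c-S_c-|W_c-E_c|\bigr)+N_Q-S_Q .
\]
Let $\rho$ be the half-turn of $Q$. The linear involution $G\mapsto-G\circ\rho$ preserves the last expression, the cone and Lebesgue measure, so it preserves $\mu_Q$.

By construction, $\mu_Q$ restricts to $\mu_{Q'}$ on any box $Q'\subseteq Q$ with the same bottom corner. By the symmetry just proved, this also holds when $Q'$ has the same top corner. Any box inside $Q$ is reached by one restriction of each kind. So the laws $\mu_Q$ are consistent, and Kolmogorov's theorem gives $G$.
\end{proof}

By (b), almost surely $W_c\neq E_c$ for every cell $c$. Let $g_v$ be the downward path from $v$ that always steps to the lower neighbour with the \emph{larger} value of $G$. Let $\wg_v$ be the upward path from $v$ that always steps to the upper neighbour with the \emph{smaller} value. We regard both as functions of the time $k$. By (c), the family $\wg$ has the law of the family $g$ rotated by a half-turn.

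\begin{lemma}\label{l:cross}
For sites $u=(i_0,k_0)$ and $v=(i_1,k_1)$ with $k_0<k_1$,
\[
\bigl(g_v(k_0+1)-i_0\bigr)\bigl(i_1-\wg_u(k_1-1)\bigr)>0.
\]
\end{lemma}

\begin{proof}
The two factors are the first and last of the odd integers $D_k=g_v(k)-\wg_u(k-1)$, $k_0<k\le k_1$. Consecutive terms differ by at most $2$. A change of sign therefore means $D_{k+1}=-D_k=\pm1$, which forces $g_v(k+1)=\wg_u(k-1)$ and $g_v(k)=\wg_u(k)$. The two paths would then step from the top and the bottom of one cell $c$ to the same side corner. This is impossible, since one picks the larger of $W_c,E_c$ and the other picks the smaller.
\end{proof}

Let $T(u,v)$ be the largest sum of the weights $X$ along an upward lattice path from $u$ to $v$, not counting $X_u$. A maximizing path is a lattice geodesic. Summing the definition of $X$ along a path gives
\begin{equation}\label{eq:GT}
T(u,v)\le G(v)-G(u),\qquad\text{with equality attained by $g_v$ if $u$ lies on $g_v$.}
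\end{equation}
In particular, the segments of $g_v$ are lattice geodesics.

We now rescale by placing the site $(i,k)$ at $(i/(2n^{2/3}),k/n)$. We let $n\to\infty$ through the values $(j!)^3$, so that every rational point is a site for all large $n$. Write $\Gamma^n_p$ and $\wG^n_p$ for the rescaled paths $g$ and $\wg$ from $p$. For rescaled sites $p=(x,s)$ and $q=(y,t)$, set
\[
\cL^n(p;q)=\frac{T(p,q)-2n(t-s)}{2n^{1/3}}.
\]

\begin{proposition}[{\cite[Theorems 1.7 and 1.8]{DV21}}]\label{p:DV}
Copies of the weight field $X$, one for each $n$, can be coupled with $\cL$ so that the following holds almost surely. Whenever rescaled sites satisfy $(p_n;q_n)\to(p;q)\in\RR^4_\uparrow$, we have $\cL^n(p_n;q_n)\to\cL(p;q)$. Moreover, the rescaled lattice geodesics from $p_n$ to $q_n$ are precompact in the uniform topology, and each subsequential limit is a geodesic from $p$ to $q$.
\end{proposition}

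We extend this coupling by sampling, for each $n$, a copy of $G$ conditionally on its weights. For rational $p$, let $\Gamma_p$ be the downward ray of $\cL$ from $p$.

\begin{lemma}\label{l:conv}
For rational $p=(y,t)$ and $s<t$, we have $\Gamma^n_p(s)\to\Gamma_p(s)$ in probability.
\end{lemma}

\begin{proof}
The argument is the same at every $p$, so take $p=\0$. Fix a rational $\varepsilon>0$. We first show that, with $R$ running through the integers,
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\PP\bigl(|\Gamma^n_\0(-R)|>\varepsilon R\bigr)=0 .
\end{equation}
Let $u=(\varepsilon R,-R)$ and $v=(\varepsilon R,0)$. If $\Gamma^n_\0(-R)>\varepsilon R$, then $\Gamma^n_\0$ meets the lattice geodesic from $u$ to $v$ at a site $z$. By \eqref{eq:GT} and the inequality $T(u,z)+T(z,\0)\le T(u,\0)$,
\[
G(v)-G(\0)\ \ge\ T(z,v)-T(z,\0)\ \ge\ T(u,v)-T(u,\0).
\]
Divide by $2n^{1/3}$. By Lemma \ref{l:burke}(b), applied to the box with side corners $\0$ and $v$, the left side then has mean $0$ and variance $2\varepsilon R$. The right side converges to
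\[
\cL(u;v)-\cL(u;\0)=\varepsilon^2R+R^{1/3}(\chi-\chi'),
\]
where $\chi$ and $\chi'$ each have the law of $\cL(0,0;0,1)$. As $n\to\infty$ and then $R\to\infty$, with probability tending to one the left side is below $\varepsilon^2R/2$ and the right side is above it. The event $\Gamma^n_\0(-R)<-\varepsilon R$ is handled in the same way, which proves \eqref{eq:tight}.

Let $\eta^\pm_\varepsilon$ be the downward geodesics from $\0$ with $\eta_\varepsilon^\pm(-R)/R\to\pm2\varepsilon$. They are unique by Proposition \ref{p:rays}. By splicing, no geodesic ending at $\0$ can cross either of them. So with probability tending to one as $R\to\infty$, every geodesic from $[-\varepsilon R,\varepsilon R]\times\{-R\}$ to $\0$ lies between them. Since $\Gamma^n_\0|_{[-R,0]}$ is a rescaled lattice geodesic, \eqref{eq:tight} and Proposition \ref{p:DV} show that the distance from $\Gamma^n_\0(s)$ to $[\eta^-_\varepsilon(s),\eta^+_\varepsilon(s)]$ tends to zero in probability.

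Finally, as $\varepsilon\downarrow0$, the paths $\eta^\pm_\varepsilon$ converge monotonically. The limits are geodesics by Proposition \ref{p:overlap}. They lie between $\eta_\varepsilon^-$ and $\eta_\varepsilon^+$ for every $\varepsilon$, so they have direction $0$. Hence both equal $\Gamma_\0$.
\end{proof}

\subsection{From one inequality to the duality}

\begin{proposition}\label{p:coupling}
Two directed landscapes $\cL,\wcL$ can be coupled so that the downward rays $\Gamma$ of $\cL$ and the upward rays $\wG$ of $\wcL$ almost surely satisfy \eqref{eq:key}.
\end{proposition}

\begin{proof}
Consider the arrays $A^n=(\Gamma^n_{(y,t)}(s))$ and $\widetilde A^n=(\wG^n_{(x,s)}(t))$, indexed by rational $(x,s;y,t)\in\RR^4_\uparrow$. Set any undefined entries to zero, and use the product topology. By Lemma \ref{l:conv}, $A^n$ converges in law to the corresponding array for the downward rays of a landscape. By the half-turn symmetries of $G$ and $\cL$, the array $\widetilde A^n$ converges in law to the one for upward rays.

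The pairs $(A^n,\widetilde A^n)$ are therefore tight. Let $(A,\widetilde A)$ be a subsequential limit in law. It satisfies \eqref{eq:key} by Lemma \ref{l:cross}, since one lattice step moves a rescaled path by only $1/(2n^{2/3})$. Now sample $\cL$ from the conditional law of a landscape given that its downward array is $A$. Likewise sample $\wcL$ given that its upward array is $\widetilde A$.
\end{proof}

From here on we work in this coupling. Downward rays always belong to $\cL$, and upward rays to $\wcL$. The rest of the proof of the duality is deterministic. Its main step is that \eqref{eq:key} prevents any two rays of opposite orientation from even touching.

\begin{lemma}\label{l:disjoint}
Almost surely, $\cT_\downarrow(\cL)\cap\cT_\uparrow(\wcL)=\emptyset$.
\end{lemma}

\begin{proof}
Let $\eta$ be a downward ray from time $t_0$, and $\weta$ an upward ray from time $s_0<t_0$. Take rational $s<t$ in $(s_0,t_0)$. By Lemma \ref{l:rays}(iii), for all rational $(x,y)$ near $(\weta(s),\eta(t))$ we have
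\[
\Gamma_{(y,t)}(s)=\eta(s)\qquad\text{and}\qquad\wG_{(x,s)}(t)=\weta(t).
\]
By \eqref{eq:key}, the function $(x,y)\mapsto(\eta(s)-x)(y-\weta(t))$ is then nonnegative in a neighbourhood of $(\weta(s),\eta(t))$. But this function takes negative values arbitrarily near each of its zeros. Hence
\begin{equation}\label{eq:sign}
\bigl(\eta(s)-\weta(s)\bigr)\bigl(\eta(t)-\weta(t)\bigr)>0 .
\end{equation}
So $\eta-\weta$ has one strict sign at all rational times in $(s_0,t_0)$. Say it is positive; the other case is symmetric.

Suppose that $\eta(r)=\weta(r)$ for some $r\in(s_0,t_0)$, and pick a rational $s\in(s_0,r)$. By Lemma \ref{l:rays}(iii), for small $\delta>0$ a downward ray $\eta'$ from $(\eta(r)-\delta,r)$ has $\eta'(s)=\eta(s)>\weta(s)$. On the other hand, $\eta'(t)<\weta(t)$ for rational $t$ just below $r$. This contradicts \eqref{eq:sign} for the pair $\eta',\weta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}]
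By Lemma \ref{l:disjoint}, every upward ray of $\wcL$ is an interface of $\cL$.

Conversely, let $\pi\colon[s_0,\infty)\to\RR$ be an interface of $\cL$. Fix $s>s_0$ and let $\weta$ be an upward ray from $\bar\pi(s)$. Suppose that $\pi(t)\ne\weta(t)$ for some $t>s$, and start a downward ray strictly between them at time $t$. Both $\pi$ and $\weta$ are interfaces, so this ray meets neither of them during $(s,t)$. It must therefore pass through $\bar\pi(s)$. This is impossible, as $\bar\pi(s)$ is an interior point of an interface.

Thus $\pi|_{[s,\infty)}$ is a ray of $\wcL$ for every $s>s_0$. By the continuity of $\pi$ and $\wcL$, so is $\pi$. The statement about downward paths follows by exchanging the two landscapes and the two orientations.
\end{proof}

\subsection{Atypical points of the geodesic tree}\label{s:fractal}

\begin{proof}[Proof of Theorem \ref{t:fractal}]
Theorem \ref{t:dual} identifies interfaces with rays path by path, so we need only work with $\cT_\uparrow(\wcL)$ and its trifurcation points. Throughout, $p=(y,t)$.

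\emph{Points with two rays.} Suppose that two downward rays from $p$ differ at time $s$. An upward ray started strictly between them at time $s$ is trapped by Lemma \ref{l:disjoint}, so it passes through $p$. Hence $p\in\cT_\uparrow(\wcL)$.

Conversely, let $p$ be interior to an upward ray $\weta$, and let $s<t$ be later than the start of $\weta$. Downward rays from $(y\pm1/k,t)$ stay on their own side of $\weta$ during $[s,t]$. By Lemma \ref{l:rays}(ii), they have subsequential limits $\eta^\pm$ that are rays from $p$. These satisfy
\begin{equation}\label{eq:sides}
\eta^-(s)<\weta(s)<\eta^+(s),
\end{equation}
the inequalities being strict by Lemma \ref{l:disjoint}. So $\NU_0(\cL)=\cT_\uparrow(\wcL)$.

\emph{Points with three rays.} By Lemma \ref{l:rays}(i), two downward rays from $p$ that differ at time $s$ differ throughout $[s,t)$. If $p$ has three rays, there is thus a time $s<t$ at which all three differ. Start an upward ray in each of the two gaps at time $s$. Both pass through $p$, and the middle downward ray keeps them apart until then. So $p\in\Tri(\cT_\uparrow(\wcL))$.

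Conversely, let $\weta_1,\weta_2$ be upward rays through $p$ with $\weta_1<\weta_2$ on $[s,t)$, where $s$ is later than both starting times. By \eqref{eq:sides}, $p$ has one ray strictly left of $\weta_1$ and another strictly right of $\weta_2$ at time $s$. Take downward rays from points strictly between $\weta_1$ and $\weta_2$, at times increasing to $t$. They are still between $\weta_1$ and $\weta_2$ at time $s$. Lemma \ref{l:rays}(ii) then gives a third ray from $p$, whose position at time $s$ lies in $[\weta_1(s),\weta_2(s)]$.

\emph{Cardinality.} By Lemma \ref{l:rays}(iii), after removing an arbitrarily short initial segment, any upward ray is part of a ray from a rational point. So every trifurcation point arises from two rational rays, and by Lemma \ref{l:rays}(i) each such pair gives at most one. There are infinitely many, since for each integer $k$ the upward rays from $(0,k)$ and $(1,k)$ first meet at some time after $k$.

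\emph{Dimension.} By Theorem \ref{t:bubble} and Proposition \ref{p:overlap}, $\cT_\uparrow(\wcL)$ is covered by the countably many geodesics of $\wcL$ with rational endpoints. The graph of an $\alpha$-H\"older function has dimension at most $2-\alpha$, so Proposition \ref{p:basic} gives the upper bound $4/3$.

For the lower bound, let $\zeta$ be the image of Lebesgue measure on $[1,2]$ under $r\mapsto(\wG_\0(r),r)$. It is a probability measure on a compact subset of $\cT_\uparrow(\wcL)$. There are $2k4^k$ dyadic squares of side $2^{-k}$ in $[-k,k]\times[1,2]$. By Proposition \ref{p:occ}, each has mass above $k^22^{-4k/3}$ with probability at most $Ce^{-ck^2}$. By the Borel--Cantelli lemma, almost surely, for all large $k$ every dyadic square of side $2^{-k}$ has mass at most $k^22^{-4k/3}$. The mass distribution principle gives the lower bound $4/3$.
\end{proof}

\end{document}
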